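\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\BMO}{\mathrm{BMO}}
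\newcommand{\CO}{\mathrm{CO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{\textbf{The Symmetries of Deformation-Stable Representations:}\\[3pt]\Large\textbf{Conformal Rigidity and Quasiconformal Stability}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Scattering networks are designed to be invariant under a group and stable under small deformations. We determine the groups for which these two requirements are compatible, with no assumption on the architecture. Let $d\ge2$ and let $\Phi$ be a continuous deformation-stable map on $L^2(\R^d)$. Then either $\Phi f$ depends only on the histogram of $f$, or all bi-Lipschitz $C^2$ symmetries of $\Phi$ are similarities of one Euclidean metric. Thus invariance under a single shear, anisotropic scaling or Lorentz boost destroys all spatial information. Approximate affine invariance has the same effect, up to the absolute factor $10$. Conversely, every closed group of similarities containing the translations has a complete, non-expansive, norm-preserving invariant, whose deformation error is bounded by the pointwise distance of the gradient of the warp from the group. If the group changes scale, this bound is optimal among all representations with that symmetry. For the full similarity group the optimal cost is $(K-1)/(K+1)$, where $K$ is the quasiconformal dilatation. The continuous wavelet transform and all local equivariant networks built on it attain this cost. On the line their covariance error is bounded by the BMO norm of the logarithm of the derivative of the warp.
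\end{abstract}

\noindent\textbf{Keywords:} deformation stability; scattering transform; group invariance; Mautner phenomenon; quasiconformal maps; intrinsic square function\\
\textbf{MSC 2020:} 42C40, 42B25, 30C65 (primary); 22E46, 68T07 (secondary)

\tableofcontents
\newpage

%==================================================================
\section{Introduction}\label{sec:intro}

\paragraph{Deformation stability.}
Mallat [M12] asked for representations $\Phi$ of $L^2(\R^d)$ that are translation invariant, keep enough information to discriminate signals, and satisfy
\begin{equation}\label{eq:mallat}
\norm{\Phi(L_\tau f)-\Phi f}\le C\big(\norm{D\tau}_\infty+\norm{D^2\tau}_\infty\big)\norm f,\qquad L_\tau f(x)=f(x-\tau(x)).
\end{equation}
He introduced wavelet scattering for this purpose and extended it to compact Lie groups. The same requirement for a general symmetry group, with a deformation cost that vanishes on the group, is a basic principle of geometric deep learning [BBCV21]. In the dyadic shift network of Chung [Chu26], an average over lattices removes the translation part of a warp at each point, and only the local distortion is paid for. One may hope that a larger group removes a larger part of the warp.

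\paragraph{The problem.}
A change of variable $\rho$ acts unitarily by $U_\rho f=\abs{\det D\rho}^{1/2}f\circ\rho$. A \emph{representation} is any continuous map $\Phi$ from $L^2(\R^d)$ to a normed space. Its \emph{defect} is
\begin{equation}\label{eq:defect}
\ell_\Phi(\rho)=\sup_{f\ne0}\frac{\norm{\Phi(U_\rho f)-\Phi f}}{\norm f},
\end{equation}
and $\rho$ is a \emph{symmetry} if $\ell_\Phi(\rho)=0$. We call $\Phi$ \emph{stable} if, for some $k$, $\ell_\Phi(\id-\tau)\to0$ as $\norm{D\tau}_\infty+\dots+\norm{D^k\tau}_\infty\to0$. A non-expansive map satisfying \eqref{eq:mallat} is stable, because $\norm{U_{\id-\tau}-L_\tau}\le C\norm{D\tau}_\infty$ for $\norm{D\tau}_\infty\le\frac12$. We consider four questions.
\begin{enumerate}[label=(Q\arabic*),leftmargin=2.8em,nosep]
\item Which symmetries can an informative stable representation have?
\item Can more be achieved by asking only for approximate invariance?
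\item For a given group, what is the smallest possible deformation cost?
\item Do wavelet networks attain this cost?
\end{enumerate}

\paragraph{What is known.}
The available stability theorems concern particular architectures. They cover translations and rotations [M12, BM19] and scalings [ZQCSC22, GLZ21]. In these theorems the warp is one global group element composed with a map whose gradient is uniformly close to the identity. Sifre--Mallat [SM13] build in translations, rotations and scalings, and treat small shears as deformations. Recent work of King--Mixon--Perlmutter--Ver Hoef [KMPV26] allows affine groups and bounds individual pooled coefficients under affine perturbations. We know of no earlier classification of the admissible groups, nor of a lower bound for the cost that applies to all architectures.

\paragraph{Main results.}
Unless stated otherwise, $d\ge2$. The \emph{histogram} of $f$ is the measure $E\mapsto\abs{f^{-1}(E)}$ on the nonzero values. It records nothing about where the values are taken.

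\begin{theorem}[Symmetry dichotomy]\label{mt:A}
Let $\Phi$ be a stable representation. Then either $\Phi f$ depends only on the histogram of $f$, or there is an inner product on $\R^d$ for which every bi-Lipschitz $C^2$ symmetry of $\Phi$ is a similarity.
\end{theorem}
\noindent Theorem~\ref{mt:A} is proved in Section~\ref{sec:nonlin} as Theorem~\ref{thm:dich}. For example, a stable representation of images that is invariant under $(x_1,x_2)\mapsto(x_1+x_2,x_2)$ cannot distinguish two shapes of equal area.

\begin{theorem}[Approximate affine invariance]\label{mt:B}
Let $\Phi$ be a representation such that, for some $k\ge1$, $\ell_\Phi(\id-\tau)\to0$ as $\norm\tau_{C^k}\to0$. If $f$ and $f'$ have the same histogram, then
\[
\norm{\Phi f-\Phi f'}\le10\sup_{A\in\SL_d(\R)}\ell_\Phi(A)\,\norm f .
\]
\end{theorem}
\noindent This follows from Theorem~\ref{thm:ten}. The hypothesis permits a $\norm\tau_\infty$ term, so it covers windowed scattering of finite depth. The factor $10$ depends neither on $d$ nor on the stability constant.

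Write $\CO(d)$ for the positive multiples of orthogonal matrices. For a matrix group $H$, let $G_H$ be the group of maps $x\mapsto hx+b$ with $h\in H$. For a closed subgroup $H\subset\CO(d)$ define
\begin{equation}\label{eq:cost}
\dist(A,H)=\inf_{h\in H}\abs{h^{-1}A-I},\qquad c_H(\rho)=\min\Big\{1,\ \esssup_x\dist(D\rho(x),H)\Big\}.
\end{equation}
The nearest element of $H$ may vary from point to point. The warps allowed below include all $C^1$ diffeomorphisms and all quasiconformal maps.

\begin{theorem}[Complete invariants and the optimal cost]\label{mt:C}
Let $H$ be a closed subgroup of $\CO(d)$.
\begin{enumerate}[label=(\roman*),nosep]
\item There is a non-expansive, norm-preserving map $\Phi:L^2(\R^d)\to\ell^2$ whose level sets are exactly the $G_H$-orbits, and such that $\ell_\Phi(\rho)\le Cc_H(\rho)$ for every warp $\rho$.
\item If $H$ is noncompact, every stable representation $\Phi$ whose group of linear symmetries is $H$ satisfies $\ell_\Phi(\rho)\ge C_\Phi^{-1}c_H(\rho)$ for every warp $\rho$.
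\end{enumerate}
\end{theorem}
\noindent The two parts are Theorems~\ref{thm:complete} and~\ref{thm:lower}. A \emph{complete invariant} of a group is a representation whose level sets are the orbits. Combining the results gives the following classification, proved in Section~\ref{ssec:complete}.

\begin{corollary}[Admissible groups]\label{mt:cor}
A group of bi-Lipschitz $C^2$ diffeomorphisms of $\R^d$ has a stable complete invariant if and only if it is linearly conjugate to $G_H$ for a closed subgroup $H\subset\CO(d)$.
\end{corollary}

For $H=\{I\}$ and small $\tau$, the cost of $\id-\tau$ is $\norm{D\tau}_\infty$. For $H=\CO(d)$ it is $(K-1)/(K+1)$, where $K=\esssup\abs{D\rho}\abs{(D\rho)^{-1}}$. Thus $x\mapsto x\abs x^\eps$ costs about $\eps/2$, although its gradient is unbounded. The last result shows that the usual wavelet architectures have this stability.

\begin{theorem}[Quasiconformal covariance]\label{mt:D}
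Let $G$ be the similarity group. Let $\Psi$ be the continuous wavelet transform on $G$ with a compactly supported $C^{1,\delta}$ wavelet, or more generally a local equivariant network (Definition~\ref{def:net}). For every closed $H\subset\CO(d)$ and every warp $\rho$ there is a map $\tilde\rho:G\to G$, with $\tilde\rho(g)\in G_Hg$, such that
\[
\norm{\Psi(U_\rho f)-(\Psi f)\circ\tilde\rho}_{L^2(G)}\le C_\Psi\,c_H(\rho)\norm f\qquad(f\in L^2).
\]
For $d=1$ and $H=\CO(1)$ the same holds with $\norm{\log\abs{\rho'}}_\BMO$ in place of $c_H(\rho)$.
\end{theorem}
\noindent Theorem~\ref{mt:D} is deduced from Theorem~\ref{thm:local} in Section~\ref{ssec:net}. All scales are included, and no second derivative of $\rho$ enters.

\paragraph{Extensions.}
(1) The dichotomy also holds for \emph{equivariant layers}, where the degenerate alternative is a pointwise nonlinearity (Corollary~\ref{cor:layer}). (2) \emph{Energy pooling} turns a local equivariant network into a similarity-invariant representation with defect $O((K-1)/(K+1))$ (Corollary~\ref{cor:pool}).

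\paragraph{The mechanism.}
The proofs rest on three observations. (a) \emph{Symmetries shrink deformations}: the defect is unchanged under conjugation by a symmetry, and an eccentric symmetry conjugates a large shear to a tiny one. Five shears suffice to rearrange any signal. (b) \emph{Nonlinear symmetries create linear ones}: the infinitesimal symmetries form a translation-invariant space, from which Wiener's Tauberian theorem extracts a plane wave. Applying (a) to its flow produces an eccentric linear symmetry. (c) \emph{Local similarities}: a warp of small cost is close on every ball to some element of $G_H$. The errors are square-summable over all balls, by a commutator estimate and a Carleson measure estimate.

\paragraph{Related work.}
\emph{Rigidity.} Observation (a) is the Mautner phenomenon [Mau57]. Its finite-dimensional form, used in Lemma~\ref{lem:ecc}, is known; see [Cor09, BG17] for length functions and isometric actions. Approximation of measure-preserving maps by diffeomorphisms is classical [BrG03]. Operators commuting with \emph{all} diffeomorphisms are pointwise, by a result of Bruna quoted in [M12] and extended in [SMBO22]. Obstructions to aligning convolutional feature maps by spatial transformations alone appear in [JMFL20].

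\emph{Quasiconformal maps and commutators.} Proposition~\ref{prop:resh} is a version of Reshetnyak's stability theorem [Res94], and the BMO bound for the logarithm of a quasiconformal Jacobian is due to Reimann [Rei74]. We prove the versions we need. The use of $\log\rho'\in\BMO$ for singular integrals on the line goes back to Coifman--Meyer and Semmes; see [Sem88]. We use Wilson's intrinsic square function [W07, L11] and the conjugation method of Coifman--Rochberg--Weiss [CRW76].

\emph{Invariant representations.} The invariant in Theorem~\ref{mt:C} is built from the max filters of Cahill--Iverson--Mixon--Packer [CIMP22], who proved their deformation stability for the translation group. The regularity of the warp and the frequency geometry of the filters in scattering are studied in [NT23] and [GT26].

\paragraph{Organization.}
Section~\ref{sec:setting} fixes notation. Sections~\ref{sec:affine} and~\ref{sec:nonlin} treat affine and nonlinear symmetries. Section~\ref{sec:cost} constructs complete invariants and proves optimality of the cost. Section~\ref{sec:wavelet} treats wavelet networks, and Section~\ref{sec:disc} lists limitations and open questions.

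%==================================================================
\section{Setting}\label{sec:setting}

Signals are real valued, $\norm\cdot$ is the $L^2(\R^d)$ norm, and $\abs A$ is the operator norm of a matrix. The mean of $u$ over a ball $B$ is $\avg u_B$. Constants $C$ depend only on $d$ and, in Section~\ref{sec:wavelet}, on $\delta$, unless a subscript indicates otherwise.

\subsection{Warps and their action}
A bimeasurable bijection $\rho$ of $\R^d$ is \emph{nonsingular} if $\rho$ and $\rho^{-1}$ preserve null sets. Its Jacobian is defined by $\abs{\rho(E)}=\int_EJ_\rho$. The operator $U_\rho f=J_\rho^{1/2}f\circ\rho$ is unitary, and $U_{\rho\sigma}=U_\sigma U_\rho$.

A \emph{warp} is a homeomorphism of $\R^d$ in $W^{1,d}_{\rm loc}$ with $\det D\rho\ne0$ almost everywhere. Warps are nonsingular and differentiable almost everywhere, and $J_\rho=\abs{\det D\rho}$ [HK14].

\begin{lemma}[Strong convergence]\label{lem:strong}
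Let $\rho_n,\rho$ be warps. If $\rho_n\to\rho$ locally uniformly and $J_{\rho_n}\to J_\rho$ in $L^1_{\rm loc}$, then $U_{\rho_n}\to U_\rho$ strongly.
\end{lemma}
\begin{proof}
For $f\in C_c$ we have $U_{\rho_n}f\to U_\rho f$ in $L^2_{\rm loc}$. All these functions have the same norm, so the convergence holds in $L^2$. Conclude by density.
\end{proof}

\subsection{Lengths and stability}
\begin{definition}[Length]\label{def:length}
A \emph{length} is a function $\ell$ from the nonsingular maps to $[0,\infty]$ such that
\[
\ell(\id)=0,\qquad\ell(\rho^{-1})=\ell(\rho),\qquad\ell(\rho\sigma)\le\ell(\rho)+\ell(\sigma),
\]
and $\ell(\rho)\le\liminf\ell(\rho_n)$ whenever $U_{\rho_n}\to U_\rho$ strongly. It is \emph{stable} if for some $k\ge1$ we have $\ell(\id-\tau)\to0$ as $\sum_{j=1}^k\norm{D^j\tau}_\infty\to0$, with $\tau$ smooth. It is \emph{weakly stable} if this holds with the sum starting at $j=0$. It is \emph{degenerate} if it vanishes on all measure-preserving bijections.
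\end{definition}
The defect \eqref{eq:defect} is a length: the algebraic properties follow from unitarity, and a supremum of continuous functions is lower semicontinuous. For the same reasons, a continuous layer $T:L^2(\R^d)\to L^2(\R^d;\R^m)$ defines a length
\[
\ell^T(\rho)=\sup_{f\ne0}\norm{TU_\rho f-U_\rho Tf}/\norm f .
\]
The zeros of a length, again called symmetries, form a group. Composing with a symmetry on either side does not change $\ell$. Translations are symmetries of every stable length.

\subsection{Deformation costs}
Conjugation by an element of $\CO(d)$ preserves the norm of a matrix. Hence $c_H(g\rho g')=c_H(\rho)$ for $g,g'\in G_H$. If $\lambda_+$ and $\lambda_-$ are the extreme singular values of $A$, the polar decomposition gives
\begin{equation}\label{eq:dil}
\dist(A,H)\ge\dist(A,\CO(d))=\frac{\lambda_+-\lambda_-}{\lambda_++\lambda_-}.
\end{equation}
We call $\lambda_+/\lambda_-$ the \emph{eccentricity} of $A$. By \eqref{eq:dil}, a warp with $c_H(\rho)\le\frac12$ is quasiconformal. Its inverse is then a warp, and $c_H(\rho^{-1})\le2c_H(\rho)$.

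%==================================================================
\section{Affine symmetries}\label{sec:affine}

This section answers (Q2) and the linear part of (Q1). Write $x=(s,y)\in\R\times\R^{d-1}$. A \emph{shear} is a map $(s,y)\mapsto(s+\varphi(y),y)$, called horizontal, or $(s,y)\mapsto(s,y+\psi(s))$, called vertical, with $\varphi,\psi\in C_c^\infty$. Shears preserve measure.

\subsection{Rearrangement by shears}
\begin{lemma}[Five shears]\label{lem:five}
Let $f,f'\in L^2(\R^d;\R^n)$ have the same histogram. For every $\eta>0$ there is a product $\sigma$ of five shears with $\norm{f'\circ\sigma-f}<\eta$.
\end{lemma}
\begin{proof}
Choose a Borel map $\vartheta:\R^n\to\R^n$ with finitely many values, vanishing near $0$, such that $\norm{\vartheta(f)-f}=\norm{\vartheta(f')-f'}$ is small. Corresponding nonzero level sets of $\vartheta(f)$ and $\vartheta(f')$ have equal finite measure. Approximate them by equally many cubes of a fine grid, and shrink the cubes slightly. After a rescaling it suffices to treat
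\[
f=\sum_{i=1}^Nc_i\mathbf 1_{z_i+Q},\qquad f'=\sum_{i=1}^Nc_i\mathbf 1_{z_i'+Q},\qquad Q=[-r,r]^d,\quad r<\tfrac12,
\]
where the $z_i\in\Z^d$ are distinct, and so are the $z_i'\in\Z^d$.

Since $r<\frac12$, a horizontal shear can translate each occupied row of cubes by any prescribed integer. Likewise, a vertical shear can translate the cubes with a given first coordinate by any prescribed integer vector. One horizontal shear therefore moves the $z_i$ to points $(s_i,y_i)$ with distinct $s_i$. Another moves the $z_i'$ to points $(s_i',y_i')$ with distinct $s_i'$. Choose distinct $y_i''\in\Z^{d-1}$. Each of the steps
\[
(s_i,y_i)\mapsto(s_i,y_i'')\mapsto(s_i',y_i'')\mapsto(s_i',y_i')
\]
is performed, for all $i$ at once, by one shear. In total five shears carry $z_i+Q$ onto $z_i'+Q$ for every $i$.
\end{proof}

\begin{theorem}[Squeezes control all rearrangements]\label{thm:ten}
Let $\ell$ be a weakly stable length. Put $A_\lambda(s,y)=(\lambda^{1-d}s,\lambda y)$ and $\kappa=\liminf_{\lambda\to\infty}\ell(A_\lambda)$. Then $\ell(\rho)\le10\kappa$ for every measure-preserving bijection $\rho$. If $\ell=\ell_\Phi$, then $\norm{\Phi f-\Phi f'}\le10\kappa\norm f$ whenever $f$ and $f'$ have the same histogram.
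\end{theorem}
\begin{proof}
For a horizontal shear $\sigma$ and a vertical shear $\sigma'$,
\[
A_\lambda\sigma A_\lambda^{-1}(s,y)=\big(s+\lambda^{1-d}\varphi(y/\lambda),\,y\big),\qquad
A_\lambda^{-1}\sigma'A_\lambda(s,y)=\big(s,\,y+\lambda^{-1}\psi(\lambda^{1-d}s)\big).
\]
Both displacements tend to $0$ in every $C^k$ norm. Hence every shear has length at most $2\kappa$, and a product of five has length at most $10\kappa$.

Let $(f_i)$ be dense in $L^2$. Applying Lemma~\ref{lem:five} to $(f_1,\dots,f_n)\circ\rho$ and $(f_1,\dots,f_n)$ with $\eta=1/n$ exhibits $U_\rho$ as a strong limit of such products. This proves the first claim. The second follows from Lemma~\ref{lem:five} and the continuity of $\Phi$.
\end{proof}

\begin{remark}[Constants depending on the support]
In [M12] the constant in \eqref{eq:mallat} may depend on a compact set containing the support of $f$. This does not help if $\Phi$ is invariant under all affine maps. Let $f$ have compact support, let $\sigma$ be a horizontal shear, and put $A(s,y)=(\lambda s,y)$. Then $\Phi(U_\sigma f)=\Phi(U_{A^{-1}\sigma A}U_Af)$. As $\lambda\to\infty$, the support of $U_Af$ stays bounded and the displacement of $A^{-1}\sigma A$ tends to $0$ in every $C^k$ norm. So $\Phi(U_\sigma f)=\Phi f$. For vertical shears use $A(s,y)=(s,\lambda y)$. By continuity and Lemma~\ref{lem:five}, $\Phi$ again depends only on the histogram.
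\end{remark}

\subsection{Eccentric matrices}
\begin{lemma}[Mautner argument]\label{lem:ecc}
Let $\ell$ be stable. If there are $A_n\in\GL_d(\R)$ with $\ell(A_n)\to0$ and eccentricity tending to infinity, then $\ell$ is degenerate.
\end{lemma}
\begin{proof}
Let $u_n\perp v_n$ be unit right singular vectors for the largest and smallest singular values of $A_n$. Put $N_n=v_nu_n^T$. The norm of $A_nN_nA_n^{-1}$ is the reciprocal of the eccentricity, so for each $t$
\[
\ell(I+tN_n)\le2\ell(A_n)+\ell(I+tA_nN_nA_n^{-1})\to0 .
\]
Pass to a convergent subsequence of $(u_n,v_n)$. In suitable orthonormal coordinates we obtain $\ell(I+tE_{12})=0$ for all $t$, where $E_{ij}$ are the matrix units. In the first two coordinates,
\[
\begin{pmatrix}1&1/\eps\\0&1\end{pmatrix}\begin{pmatrix}1&0\\\eps&1\end{pmatrix}\begin{pmatrix}1&-1/(2\eps)\\0&1\end{pmatrix}=\begin{pmatrix}2&0\\\eps&1/2\end{pmatrix}.
\]
Letting $\eps\to0$ shows that $M=\diag(2,\frac12,1,\dots,1)$ is a symmetry. For $j\ge2$, both $M^{-n}(I+tE_{1j})M^n$ and $M^n(I+tE_{j1})M^{-n}$ tend to $I$. Hence all $I+tE_{1j}$ and $I+tE_{j1}$ are symmetries. They generate $\SL_d(\R)$, and Theorem~\ref{thm:ten} applies with $\kappa=0$.
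\end{proof}

%==================================================================
\section{Nonlinear symmetries and the dichotomy}\label{sec:nonlin}

Throughout this section $\ell$ is a stable length.

\subsection{Infinitesimal symmetries}
Let $\cV$ be the space of locally Lipschitz vector fields with at most linear growth and continuous divergence. We write $V_n\to V$ if $V_n\to V$ and $\dv V_n\to\dv V$ locally uniformly. A field $V\in\cV$ has a global flow $e^{tV}$ of warps, with Jacobian
\begin{equation}\label{eq:liouville}
J_{e^{tV}}(x)=\exp\int_0^t(\dv V)(e^{uV}x)\,du .
\end{equation}
For a diffeomorphism $\gamma$, the field $\gamma^*V=(D\gamma)^{-1}V\circ\gamma$ has flow $\gamma^{-1}e^{tV}\gamma$. Define
\[
\g=\{V\in\cV:\ \ell(e^{tV})=0\text{ for all }t\in\R\}.
\]

\begin{lemma}[Closure properties]\label{lem:g}
\leavevmode
\begin{enumerate}[label=(\alph*),nosep]
\item $\g$ is a translation-invariant linear space containing the constant fields, and it is closed under limits in $\cV$.
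\item Let $\gamma_n$ be smooth symmetries and let $X_n$ be smooth fields tending to $0$ in every $C^k$ norm. If $\gamma_n^*X_n\to Y$ in $\cV$, then $Y\in\g$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $V_n\to V$, Gronwall's inequality and \eqref{eq:liouville} show that the flows and their Jacobians converge locally uniformly. By Lemma~\ref{lem:strong}, $\ell(e^{tV})\le\liminf\ell(e^{tV_n})$. This proves closedness. It also proves (b): the flow of $\gamma_n^*X_n$ has length $\ell(e^{tX_n})$, which tends to $0$ by stability.

For $V,W\in\cV$, the Lie product formula gives $(e^{tV/n}e^{tW/n})^n\to e^{t(V+W)}$ locally uniformly. By \eqref{eq:liouville} the logarithms of the Jacobians converge locally uniformly to $\int_0^t\dv(V+W)(e^{u(V+W)}x)\,du$. So $\g$ is closed under addition. The other claims hold because translations are symmetries.
\end{proof}
\noindent Taking limits of Riemann sums, we see that $\g$ is closed under convolution with compactly supported finite real measures.

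\begin{lemma}[A plane wave]\label{lem:wave}
If $\g$ contains a bounded nonconstant field $V$, there are $\xi\in\R^d\setminus\{0\}$ and $v\in\C^d\setminus\{0\}$ such that $\re(ze^{i\xi\cdot x}v)\in\g$ for all $z\in\C$.
\end{lemma}
\begin{proof}
The spectrum of $V$ is not contained in $\{0\}$. So there is a real Schwartz function $\phi$, with spectrum in a compact annulus $\Omega\not\ni0$, such that $V*\phi\ne0$. Cutting off $\phi$ smoothly and passing to the limit shows that $V*\phi\in\g$.

Let $E$ be the space of $Z\in L^\infty(\R^d;\C^d)$ with spectrum in $\Omega$ and $\re Z,\im Z\in\g$. It is a nonzero translation-invariant complex vector space. Its elements satisfy $Z=Z*\chi$ for a fixed Schwartz function $\chi$. Hence a bounded weak-$*$ convergent sequence in $E$ converges in $C^1_{\rm loc}$, and its limit lies in $E$. By the Krein--\v Smulian theorem and the separability of $L^1$, $E$ is weak-$*$ closed. It is therefore the annihilator of a closed translation-invariant subspace $M\subset L^1(\R^d;\C^d)$, which is a module over the convolution algebra $L^1$.

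Suppose $E$ contains no field $e^{i\xi\cdot x}v$ with $v\ne0$. Then for each $\xi$ there are $m_1,\dots,m_d\in M$ whose Fourier transforms are linearly independent at $\xi$. Let $u$ be the determinant of $(m_1,\dots,m_d)$ in the convolution algebra. Then $\hat u(\xi)\ne0$, and Cramer's rule gives $ue_j\in M$ for all $j$. Thus the Fourier transforms of the closed ideal $\{u:ue_j\in M\text{ for all }j\}$ have no common zero. By Wiener's Tauberian theorem this ideal is $L^1$. So $E=0$, a contradiction. Hence $E$ contains such a field, and $\xi\ne0$ because $0\notin\Omega$.
\end{proof}

\subsection{From a plane wave to an eccentric flow}
\begin{proposition}[Non-affine symmetries]\label{prop:nonaffine}
If $\ell$ has a non-affine bi-Lipschitz $C^2$ symmetry $\gamma$, then $\ell$ is degenerate.
\end{proposition}
\begin{proof}
For a constant field $e$, the field $\gamma^*e=(D\gamma)^{-1}e$ is bounded and $C^1$. Its flow is conjugate by $\gamma$ to translations, so it lies in $\g$. It is nonconstant for some $e$. Take $\xi$ and $v$ from Lemma~\ref{lem:wave}.

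Stability and degeneracy are unaffected by linear changes of coordinates. Choose coordinates $(s,y)$ with $s=\xi\cdot x$, and write $v=(v_1,v')$. By Lemma~\ref{lem:ecc}, it suffices to find a linear field in $\g$ whose flow has unbounded eccentricity.

\emph{Case 1: $v_1=0$.} For $z\in\C$ put $w(s)=\re(ze^{is}v')$. The maps $\gamma_t(s,y)=(s,y+tw(s))$ are symmetries. For real $\alpha\in C_c^\infty(\R)$ and $X_t=(t^{-1}\alpha(s),0)$,
\[
\gamma_t^*X_t=\big(t^{-1}\alpha(s),\,-\alpha(s)w'(s)\big)\to\big(0,\,-\alpha(s)w'(s)\big)\qquad(t\to\infty).
\]
By Lemma~\ref{lem:g}(b) the limit lies in $\g$. Since $z$ and $\alpha$ are arbitrary, linearity gives $(0,\re(\zeta(s)v'))\in\g$ for every complex $\zeta\in C_c^\infty(\R)$. Let $\zeta(s)$ tend to $s$ or to $is$. We obtain $(0,sq)\in\g$ for some $q\in\R^{d-1}\setminus\{0\}$. Its flow $(s,y+tsq)$ has unbounded eccentricity.

\emph{Case 2: $v_1\ne0$.} Multiply $v$ by a scalar so that $v_1=-i$, and replace the coordinate $y$ by $y+s\im v'$. With $q=\re v'$, we then have $V\in\g$, where
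\[
V=(\sin s,\ q\cos s).\qquad\text{Put also}\qquad P=(1-\cos s,\ q\sin s).
\]
A computation gives $V\cdot\nabla P-P\cdot\nabla V=P$. So the symmetries $\gamma_t=e^{tV}$ satisfy $\gamma_t^*P=e^tP$.

Take $\alpha=\alpha(s)\in C_c^\infty(0,2\pi)$ with $\alpha(\pi)=1$, and set $X_t=e^{-t}\alpha P$. Then
\[
\gamma_t^*X_t=(\alpha\circ\gamma_t)P,\qquad\dv(\gamma_t^*X_t)=(\alpha\circ\gamma_t)\sin s+e^{-t}(P\cdot\nabla\alpha)\circ\gamma_t .
\]
The flow of $\dot s=\sin s$ preserves $(0,2\pi)$ and attracts its compact subsets to $\pi$. Both $P$ and $\sin s$ vanish at the endpoints. Hence $\gamma_t^*X_t\to Y:=\mathbf 1_{[0,2\pi]}(s)P$ in $\cV$, and $Y\in\g$.

The field $Y$ depends only on $s$, and $\int Y\,ds=(2\pi,0)$. The fields $\int_{-R}^RuY(s-u)\,du$ belong to $\g$. On any compact set they equal $(2\pi s,0)$ plus a fixed constant once $R$ is large. So $(s,0)\in\g$. Its flow $(e^ts,y)$ has unbounded eccentricity, since $d\ge2$.
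\end{proof}

\subsection{The dichotomy}
\begin{theorem}[Dichotomy for stable lengths]\label{thm:dich}
Either $\ell$ is degenerate, or its bi-Lipschitz $C^2$ symmetries form a group $G_H$, where $H$ is linearly conjugate to a closed subgroup of $\CO(d)$. If $\ell=\ell_\Phi$ is degenerate, then $\Phi f$ depends only on the histogram of $f$.
\end{theorem}
\begin{proof}
Suppose $\ell$ is not degenerate. By Proposition~\ref{prop:nonaffine} these symmetries are affine. They include the translations, so they form a group $G_H$, and $H$ is closed by lower semicontinuity. By Lemma~\ref{lem:ecc} the eccentricity is bounded on $H$. Thus $\{\abs{\det h}^{-1/d}h:h\in H\}$ has compact closure in $\GL_d(\R)$, and preserves an inner product. The last statement is Theorem~\ref{thm:ten} with $\kappa=0$.
\end{proof}

\begin{corollary}[Equivariant layers]\label{cor:layer}
Let $T:L^2(\R^d)\to L^2(\R^d;\R^m)$ be non-expansive, with $\ell^T$ stable. Suppose $T$ commutes with $U_\gamma$ for a bi-Lipschitz $C^2$ diffeomorphism $\gamma$ that is not a similarity for any inner product. Then $Tf(x)=\vartheta_f(f(x))$ almost everywhere, where $\vartheta_f$ is $1$-Lipschitz and depends only on the histogram of $f$.
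\end{corollary}
\begin{proof}
By Theorem~\ref{thm:dich}, $T$ commutes with all measure-preserving bijections. Let $(p,P)\ne(p',P')$ lie in the essential range of $(f,Tf)$. For small $\eta$, choose disjoint sets of equal finite positive measure on which $(f,Tf)$ is within $\eta$ of these two points. Let $\pi$ be a measure-preserving map that exchanges the sets and fixes the rest. Then
\[
\norm{(Tf)\circ\pi-Tf}=\norm{T(f\circ\pi)-Tf}\le\norm{f\circ\pi-f},
\]
so $\abs{P-P'}\le\abs{p-p'}+4\eta$. Hence the essential range lies on the graph of a $1$-Lipschitz function $\vartheta_f$. If $f'$ has the histogram of $f$, then $f'=\lim f\circ\sigma_n$ by Lemma~\ref{lem:five}. Therefore $Tf'=\lim\vartheta_f(f\circ\sigma_n)=\vartheta_f(f')$.
\end{proof}

%==================================================================
\section{Complete invariants and the optimal cost}\label{sec:cost}

We now answer (Q3). Fix a closed subgroup $H\subset\CO(d)$.

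\subsection{Local similarities}
Definition~\ref{def:approx} and Lemma~\ref{lem:JN} also apply when $d=1$.

\begin{definition}[Approximation by similarities]\label{def:approx}
An \emph{$\eps$-approximation} of a warp $\rho$ is a measurable family of similarities $a_B$, indexed by the balls $B=B(x,t)$, such that $\sigma_B=a_B^{-1}\rho$ satisfies
\[
\avg{\abs{D\sigma_B-I}}_B+t^{-1}\abs{\sigma_B(x)-x}\le\eps .
\]
We also set $\osc_H(\rho)=\sup_B\inf_{h\in H}\avg{\abs{h^{-1}D\rho-I}}_B$.
\end{definition}
If $\osc_H(\rho)<\eps$, there is an $\eps$-approximation in $G_H$. Take $a_B(z)=\rho(x)+h_B(z-x)$, where $h_B$ is the first suitable element of a dense sequence in $H$. If $\osc_H(\rho)=0$, then $D\rho$ is a constant in $H$, so $\rho\in G_H$.

We use the John--Str\"omberg theorem [Str79]: if on each cube a measurable function $u$ is within $\lambda$ of a constant outside a quarter of the cube, then $\norm u_\BMO\le C\lambda$.

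\begin{lemma}[Self-improvement]\label{lem:JN}
There is $\eps_0>0$ such that every $\eps$-approximation with $\eps\le\eps_0$ has the following properties, for all $B=B(x,t)$.
\begin{enumerate}[label=(\alph*),nosep]
\item $\avg{\abs{D\sigma_B-I}^{4d}}_{2^kB}^{1/(4d)}\le C\eps2^{k/4}$ for $k\ge0$.
\item On $4B$, the map $\sigma_B-\id$ is bounded by $C\eps t$ and has $C^{1/2}$ seminorm at most $C\eps t^{1/2}$. Moreover $\sigma_B^{-1}(\overline B)\subset2B$.
\item With $b=\log J_\rho$ and $m_B=\log J_{a_B}$,
\[
\norm b_\BMO+\abs{\avg b_{2B}-m_B}+\avg{\abs{J_{\sigma_B}-1}^2}_{2B}^{1/2}\le C\eps .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $u=\log(1+\abs{D\sigma_B-I})$. For any other ball $B'$, write $D\sigma_B=M(I+E)$, where $M=(Da_B)^{-1}Da_{B'}$ is constant and $E=D\sigma_{B'}-I$. Since $\abs{ME}\le(1+\abs{M-I})\abs E$,
\[
\abs{u-\log(1+\abs{M-I})}+\abs{b-m_{B'}}\le C\abs E\qquad\text{where }\abs E\le\tfrac12 .
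\]
Given a cube, let $B'$ be its circumscribed ball. By Chebyshev's inequality, $\abs E\le C\eps$ outside a quarter of the cube. Hence $\norm u_\BMO+\norm b_\BMO\le C\eps$.

On half of $B$ we have $u+\abs{b-m_B}\le C\eps$. It follows that $\avg u_{2^kB}\le C(k+1)\eps$ and $\abs{\avg b_{2B}-m_B}\le C\eps$. Now $\abs{D\sigma_B-I}\le ue^u$, so the John--Nirenberg inequality bounds the left side of (a) by $C(k+1)\eps e^{C(k+1)\eps}$. This proves (a) for small $\eps_0$. The same inequality, applied to $J_{\sigma_B}=e^{b-m_B}$, completes (c).

The bounds in (b) follow from (a) and Morrey's inequality. They show that the connected set $\sigma_B^{-1}(\overline B)$ contains $x$ and misses $\partial(2B)$. So it lies in $2B$.
\end{proof}

\begin{proposition}[Reshetnyak-type rigidity]\label{prop:resh}
There is $\eps_1>0$ such that $\osc_H(\rho)\le Cc_H(\rho)$ whenever $c_H(\rho)\le\eps_1$.
\end{proposition}
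\begin{proof}
Put $c=c_H(\rho)$ and $\omega=\osc_{\CO(d)}(\rho)$.

\emph{(i) $\omega\to0$ uniformly as $c\to0$.} By similarity invariance it suffices to consider the unit ball $B$ and warps $\rho_n$ that fix $0$ and $e_1$ and have dilatation $K_n\to1$. Such a sequence has a subsequence converging locally uniformly to a $1$-quasiconformal homeomorphism of $\R^d$ [V71]. By Liouville's theorem the limit is a similarity, and after composition we may take it to be the identity. In the normalized Hilbert--Schmidt norm $\abs A_2=(\operatorname{tr}A^TA/d)^{1/2}$,
\[
\int_B\abs{D\rho_n}_2^d\le K_n^d\abs{\rho_n(B)}\to\abs B=\int_B\abs I_2^d .
\]
So $D\rho_n\to I$ weakly in $L^d(B)$, and then strongly by uniform convexity. This proves (i).

\emph{(ii) Linearization.} Let $\omega<\eps\le\eps_0$ and take an $\eps$-approximation. Fix $B$, which we may assume to be the unit ball, and put $u=\sigma_B-\id$. Let $\cS M$ be the trace-free symmetric part of a matrix $M$. For $A=I+M$ we have $2\cS M=\cS(A^TA)-\cS(M^TM)$, and $\abs{\cS(A^TA)}\le\lambda_+^2-\lambda_-^2$. By \eqref{eq:dil},
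\[
\abs{\cS Du}\le Cc\abs{D\sigma_B}^2+C\abs{Du}^2 .
\]
Lemma~\ref{lem:JN}(a) now gives
\begin{equation}\label{eq:strain}
\avg{\abs{\cS Du}^2}_{2^kB}^{1/2}\le C(c+\eps^2)2^{k/2}.
\end{equation}

\emph{(iii) Ellipticity.} Since $d\ge2$, the map $a\mapsto\cS(a\xi^T)$ is injective for each $\xi\ne0$. So there is a matrix Fourier multiplier $T$, smooth away from $0$ and homogeneous of degree $0$, with $Dv=T(\cS Dv)$ for all compactly supported $v\in W^{1,2}$. Its $L^2$ bound and kernel estimates give
\[
\avg{\abs{TF-\avg{TF}_B}}_B\le C\sum_{k\ge1}2^{-k}\avg{\abs F^2}_{2^kB}^{1/2}.
\]
Take $v=\chi(2^{-n}\cdot)(u-\avg u_{2^{n+1}B})$, where $\chi\in C_c^\infty(2B)$ equals $1$ on $B$, and $F=\cS Dv$. The term of $F$ containing $\nabla\chi$ is supported in $2^{n+1}B\setminus2^nB$. By Poincar\'e's inequality and Lemma~\ref{lem:JN}(a), it contributes $O(2^{-3n/4})$. Letting $n\to\infty$ and using \eqref{eq:strain}, we find
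\[
\avg{\abs{D\sigma_B-\avg{D\sigma_B}_B}}_B\le C(c+\eps^2).
\]

\emph{(iv) Conclusion.} We can therefore choose $x_0\in B$ and $h\in H$ with
\[
\avg{\abs{D\sigma_B-D\sigma_B(x_0)}}_B\le C(c+\eps^2),\qquad\abs{h^{-1}D\rho(x_0)-I}\le c+\eps^2 .
\]
For small $c$ and $\eps$, both $D\sigma_B(x_0)$ and $h^{-1}Da_B\,D\sigma_B(x_0)$ are close to $I$, so $\abs{h^{-1}Da_B}\le2$. Hence $\avg{\abs{h^{-1}D\rho-I}}_B\le C(c+\eps^2)$. Take the supremum over $B$ and let $\eps\downarrow\omega$. This gives
\[
\omega\le\osc_H(\rho)\le C(c+\omega^2).
\]
By (i), the term $C\omega^2$ can be absorbed when $\eps_1$ is small.
\end{proof}

\subsection{Complete invariants}\label{ssec:complete}
\begin{theorem}[Existence]\label{thm:complete}
The group $G_H$ has a non-expansive, norm-preserving complete invariant $\Phi:L^2\to\ell^2$ with $\ell_\Phi(\rho)\le Cc_H(\rho)$ for all warps $\rho$.
\end{theorem}
\begin{proof}
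Let $\psi_n\in C_c^\infty$ be a dense sequence in the unit sphere of $L^2$, and set
\[
M_nf=\sup_{g\in G_H}\ip{U_gf}{\psi_n}.
\]
Each $M_n$ is $G_H$-invariant, positively homogeneous and $1$-Lipschitz.

\emph{Stability.} We claim that $\abs{M_n(U_\rho f)-M_nf}\le C_nc_H(\rho)\norm f$. We may assume that $c_H(\rho)$ is small. Fix $g\in G_H$ and a ball $B$ containing the support of $\psi_n$. Since $c_H(\rho g)=c_H(\rho)$, Proposition~\ref{prop:resh} gives an $\eps$-approximation of $\rho g$ in $G_H$ for any $\eps>Cc_H(\rho)$. Write $\rho g=a_B\sigma_B$. By Lemma~\ref{lem:JN}(b) and (c), $\norm{U_{\sigma_B}\psi_n-\psi_n}\le C_n\eps$. Hence
\[
\ip{U_gU_\rho f}{\psi_n}=\ip{U_{a_B}f}{U_{\sigma_B}^{-1}\psi_n}\le M_nf+C_n\eps\norm f .
\]
Take the supremum over $g$ and the infimum over $\eps$. The same argument for $\rho^{-1}$ gives the opposite inequality.

\emph{Normalization.} Choose $w_n>0$ with $\sum w_n^2\le\frac14$ and $\sum w_n^2C_n^2\le1$. Put
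\[
\Phi_0f=(w_nM_nf)_n,\qquad\Phi f=\big((\norm f^2-\norm{\Phi_0f}^2)^{1/2},\ \Phi_0f\big).
\]
The map $z\mapsto((1-\norm z^2)^{1/2},z)$ is $2$-Lipschitz for $\norm z\le\frac12$. So $\ell_\Phi\le2c_H$, and $\Phi$ maps the unit sphere non-expansively into the unit sphere. For unit vectors $f,f'$ and $r,r'\ge0$,
\[
\norm{\Phi(rf)-\Phi(r'f')}^2=(r-r')^2+rr'\norm{\Phi f-\Phi f'}^2\le\norm{rf-r'f'}^2 .
\]

\emph{Completeness.} Let $\Phi f=\Phi f'$. The norms agree, and we may assume they equal $1$. Then $M_nf'=M_nf\ge\ip f{\psi_n}$. Letting $\psi_n\to f$ along a subsequence gives $\sup_{g\in G_H}\ip{U_gf'}f=1$. This coefficient is continuous in $g$. It vanishes at infinity on the similarity group, as one checks first for $f,f'\in C_c$. Since $G_H$ is closed, the supremum is attained, and $f=U_gf'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{mt:cor}]
Sufficiency follows from Theorem~\ref{thm:complete} by a linear change of coordinates. Conversely, let $\Phi$ be a stable complete invariant of a group $\Gamma$. The indicators of a ball and of two separated balls of the same total volume lie in different orbits. So $\Phi$ is not a function of the histogram, and $\Gamma$ is contained in the group $G_H$ of Theorem~\ref{thm:dich}.

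Let $f=\sum_{j=1}^{d+1}j\mathbf 1_{B_j}$, where the $B_j$ are disjoint balls with affinely independent centres. An affine map $a$ with $U_af=f$ preserves volume and each $B_j$, so it is the identity. For $g\in G_H$, completeness gives $\gamma\in\Gamma$ with $U_gf=U_\gamma f$. Hence $g=\gamma$, and $\Gamma=G_H$.
\end{proof}

\subsection{Optimality}
\begin{theorem}[Lower bound for every architecture]\label{thm:lower}
Let $H$ be noncompact, and let $\ell$ be a stable length whose group of linear symmetries is $H$. Then $\ell(\rho)\ge C_\ell^{-1}c_H(\rho)$ for every warp $\rho$.
\end{theorem}
\begin{proof}
Since $H$ is closed and noncompact, it contains some $h_0=\lambda R$ with $\lambda<1$ and $R$ orthogonal.

\emph{Linear maps.} Suppose that $\ell(A_n)<\frac1n\min\{1,\dist(A_n,H)\}$ for some $A_n\in\GL_d(\R)$. The length is not degenerate, so the $A_n$ have bounded eccentricity by Lemma~\ref{lem:ecc}. Multiplying $A_n$ by an element of $H$ changes neither side. Using powers of $h_0$, we may therefore assume that $A_n$ converges in $\GL_d(\R)$. The limit is a symmetry, so we may assume that it is $I$.

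Let $\mathfrak m$ be a linear complement of the Lie algebra $\mathfrak h$ of $H$. Write $A_n=h_ne^{X_n}$ with $h_n\in H$, $X_n\in\mathfrak m\setminus\{0\}$ and $X_n\to0$. Since $\dist(A_n,H)\le2\abs{X_n}$, we have $\ell(e^{X_n})=o(\abs{X_n})$. Along a subsequence, $X_n/\abs{X_n}\to X\in\mathfrak m\setminus\{0\}$. For $t>0$,
\[
\ell(e^{tX})\le\liminf_n\big\lfloor t/\abs{X_n}\big\rfloor\,\ell(e^{X_n})=0 .
\]
So $X\in\mathfrak h$, a contradiction. The theorem thus holds for linear maps.

\emph{General warps.} Let $x$ be a Lebesgue point of $\abs{\det D\rho}$ at which $\rho$ has an invertible derivative. Choose $k_n\to\infty$ with $R^{k_n}\to I$, and put
\[
\rho_n(z)=h_0^{-k_n}\big(\rho(x+h_0^{k_n}z)-\rho(x)\big).
\]
Then $\ell(\rho_n)=\ell(\rho)$, and $\rho_n$ tends to the linear map $D\rho(x)$ in the sense of Lemma~\ref{lem:strong}. Hence $\ell(\rho)\ge\ell(D\rho(x))$ for almost every $x$.
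\end{proof}

%==================================================================
\section{Quasiconformal covariance of wavelet networks}\label{sec:wavelet}

This section answers (Q4). We allow $d\ge1$ and fix $0<\delta\le\frac12$. The set of balls $B=B(x,t)$ carries the measure $d\mu=t^{-d-1}dx\,dt$.

Consider the functions $t^{-d/2}\varphi((\cdot-x)/t)$, where $\varphi$ has mean zero and is supported in the closed unit ball. Let $\cA_B$ consist of those with $[\nabla\varphi]_{C^\delta}\le1$, and $\cA_B^*$ of those with $[\varphi]_{C^\delta}\le1$. Set
\[
\norm F_B=\sup_{\varphi\in\cA_B}\abs{\ip F\varphi},\qquad\norm F_B^*=\sup_{\varphi\in\cA_B^*}\abs{\ip F\varphi}.
\]
Then $\norm F_B\le C\norm F_{2B}^*$. The intrinsic square function is bounded on $L^2(w)$ for $w\in A_2$, with norm at most $C[w]_{A_2}$ [L11, Theorem~1.1]. By Fubini's theorem this says
\begin{equation}\label{eq:wilson}
\int(\norm F_B^*)^2\,\avg w_B\,d\mu\le C[w]_{A_2}^2\int\abs F^2w .
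\end{equation}

\subsection{A commutator estimate}
\begin{lemma}[Jacobian factors]\label{lem:comm}
Let $b$ be real with $\norm b_\BMO\le\eps$, and let $m_B$ be measurable with $\abs{m_B-\avg b_B}\le\eps$. If $\eps$ is small enough, then
\[
\int\big(\norm{(e^{b-m_B}-1)F}_B^*\big)^2d\mu\le C\eps^2\norm F^2 .
\]
\end{lemma}
\begin{proof}
Let $r=c/\eps$. By the John--Nirenberg inequality we can fix $c=c(d)$ so that the weights $e^{\lambda b}$, $\abs\lambda\le4r$, have bounded $A_2$ characteristic. Assume that $r\ge2$. For $\abs z=r$ put $w=e^{-2b\re z}$. Jensen's inequality gives $\abs{e^{-zm_B}}^2\le C\avg w_B$. Applying \eqref{eq:wilson} to $e^{zb}F$, we get
\[
\int\big(\norm{e^{z(b-m_B)}F}_B^*\big)^2d\mu\le C\norm F^2 .
\]
For each $\varphi\in\cA_B^*$, the function $\ip{e^{z(b-m_B)}F}\varphi$ is holomorphic in $\abs z<2r$. Cauchy's formula for the difference of its values at $1$ and $0$ gives
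\[
\norm{(e^{b-m_B}-1)F}_B^*\le\frac1{r-1}\int_{\abs z=r}\norm{e^{z(b-m_B)}F}_B^*\,\frac{\abs{dz}}{2\pi r}.
\]
Minkowski's inequality finishes the proof.
\end{proof}

\subsection{The local similarity estimate}
\begin{theorem}[Local similarity estimate]\label{thm:local}
If $(a_B)$ is an $\eps$-approximation of a warp $\rho$ and $\eps$ is small enough, then
\[
\int\norm{U_\rho f-U_{a_B}f}_B^2\,d\mu\le C\eps^2\norm f^2 .
\]
\end{theorem}
\begin{proof}
Put $F=U_\rho f$. Fix $B=B(x,t)$ and $\varphi\in\cA_B$, and write $\sigma=\sigma_B$ and $j_B=J_\sigma=e^{b-m_B}$, as in Lemma~\ref{lem:JN}. Since $U_{a_B}f=U_\sigma^{-1}F$,
\begin{equation}\label{eq:split}
\ip{U_{a_B}f-U_\rho f}\varphi=\ip F{U_\sigma\varphi-\varphi}=\ip{(j_B^{1/2}-1)F}\varphi+\ip{j_B^{1/2}F}\eta,\qquad\eta=\varphi\circ\sigma-\varphi .
\end{equation}

\emph{(i) Regularity of $\eta$.} By Lemma~\ref{lem:JN}(b), $\eta$ is supported in $2B$. With $u=\sigma-\id$ and $z,z'\in4B$, we have $\abs{\eta(z)}\le\norm{\nabla\varphi}_\infty\abs{u(z)}$ and
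\[
\abs{\eta(z)-\eta(z')}\le\norm{\nabla\varphi}_\infty\abs{u(z)-u(z')}+[\nabla\varphi]_{C^\delta}\abs{z-z'}^\delta\abs{u(z')}.
\]
Hence $\norm\eta_\infty+t^\delta[\eta]_{C^\delta}\le C\eps t^{-d/2}$. Fix a smooth radial $\theta_0\ge0$ of integral $1$, supported in the unit ball, and put $\theta=t^{-d/2}\theta_0((\cdot-x)/t)$. Then
\[
\eta=\eta_0+\alpha\theta,\qquad\eta_0\in C\eps\cA_{2B}^*,\qquad\alpha=t^{-d/2}\!\int\eta .
\]

\emph{(ii) The mean of $\eta$.} The obvious bound $\abs\alpha\le C\eps$ cannot be summed over scales. However, a change of variables gives $\int(\varphi+\eta)j_B=\int\varphi=0$. Since $\varphi+\eta_0$ has mean zero,
\[
\alpha\int\theta j_B=-\int(\varphi+\eta_0)(j_B-1).
\]
By Lemma~\ref{lem:JN}(c), $\int\theta j_B\ge\frac12t^{d/2}$. So $\abs\alpha\le Ct^{-d/2}\norm{j_B-1}_{2B}^*$. The same lemma and H\"older's inequality give $\abs{\ip{j_B^{1/2}F}\theta}\le Ct^{d/2}\avg{\abs F^{4/3}}_B^{3/4}$. Inserting these bounds in \eqref{eq:split}, we obtain
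\begin{equation}\label{eq:three}
\norm{U_\rho f-U_{a_B}f}_B\le C\norm{(j_B^{1/2}-1)F}_{2B}^*+C\eps\norm F_{2B}^*+C\norm{j_B-1}_{2B}^*\avg{\abs F^{4/3}}_B^{3/4}.
\end{equation}

\emph{(iii) Summation.} The map $B\mapsto2B$ multiplies $\mu$ by a constant. So the first two terms of \eqref{eq:three} have $L^2(\mu)$ norm at most $C\eps\norm F$, by Lemma~\ref{lem:comm} for $b/2$ and by \eqref{eq:wilson} with $w=1$.

For the third term, apply Lemma~\ref{lem:comm} to $b$ and the indicator of $2B_0$, where $B_0$ is any ball. This gives the Carleson condition
\[
\int_{B\subset B_0}(\norm{j_B-1}_{2B}^*)^2\,d\mu\le C\eps^2\abs{B_0}.
\]
By the Carleson embedding theorem [Ste93, Ch.~II], the squared $L^2(\mu)$ norm of the third term is at most
\[
C\eps^2\int\sup_{B\ni z}\avg{\abs F^{4/3}}_B^{3/2}\,dz\le C\eps^2\norm F^2 .
\]
The last step is the maximal theorem on $L^{3/2}$. Finally $\norm F=\norm f$.
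\end{proof}

\subsection{Networks and pooling}\label{ssec:net}
Write $g\in G=G_{\CO(d)}$ as $g(z)=x+tRz$ and put $B_g=B(x,t)$. A left Haar measure is $dg=d\mu(B_g)\,dR$, where $dR$ is the Haar probability measure of $O(d)$. With $B_1$ the unit ball, $\norm{U_gF}_{B_1}=\norm F_{B_g}$.

\begin{definition}[Local equivariant network]\label{def:net}
A \emph{local equivariant network} is a map $\Psi f(g)=\nu(U_gf)$, where $\nu:L^2\to\ell^2$ satisfies $\nu(0)=0$ and $\norm{\nu(F)-\nu(F')}\le C_\nu\norm{F-F'}_{rB_1}$ for some $r>0$.
\end{definition}
A right translation of the variable $g$ reduces to $r=1$, which we assume. Every such network satisfies $\Psi(U_af)(g)=\Psi f(ag)$ for $a\in G$. By \eqref{eq:wilson}, $\norm{\Psi f}_{L^2(G)}\le CC_\nu\norm f$.

The wavelet transform is the case $\nu(F)=\ip F\psi$. The class is closed under pointwise Lipschitz nonlinearities vanishing at $0$, right convolution with compactly supported finite measures on $G$, and max pooling of finitely many channels over compact neighbourhoods. It therefore contains the group convolutional networks of finite depth and width with compactly supported filters, if the filters of the first layer are $C^{1,\delta}$ and have mean zero. For $d=1$ it also contains $\nu(F)=\mathbb E_\beta\abs{S_{\beta,0}F(0)}$, where $S_{\beta,0}$ is the single-scale dyadic shift of [Chu26] with a $C^{1,\delta}$ generator. This gives the scale-separated channels of that paper at all dilations.

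\begin{proof}[Proof of Theorem~\ref{mt:D}]
If the cost is larger than a small constant, take $\tilde\rho=\id$. Otherwise $\osc_H(\rho)$ is at most $C$ times the cost. For $d\ge2$ this is Proposition~\ref{prop:resh}, and for $d=1$ it is the John--Nirenberg inequality. So there is an $\eps$-approximation in $G_H$ with $\eps$ at most $C$ times the cost; for zero cost take $a_B=\rho$. Set $\tilde\rho(g)=a_{B_g}g$. Then
\[
\norm{\Psi(U_\rho f)(g)-\Psi f(\tilde\rho(g))}\le C_\nu\norm{U_\rho f-U_{a_{B_g}}f}_{B_g},
\]
and Theorem~\ref{thm:local} applies.
\end{proof}

\begin{corollary}[Energy pooling]\label{cor:pool}
Let $d\ge2$, let $\Psi=(\Psi_i)$ be a local equivariant network, and put $\Phi f=(\norm{\Psi_if}_{L^2(G)})_i\in\ell^2$. Then $\ell_\Phi(\rho)\le C_\Psi c_{\CO(d)}(\rho)$ for all warps. Unless $\Phi$ depends only on the histogram, the reverse inequality also holds, up to a constant.
\end{corollary}
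\begin{proof}
We may assume that the cost is small, and take an $\eps$-approximation as above. It suffices to modify it so that $\tilde\rho$ is a bijection that changes Haar measure by a factor $1+O(\eps)$.

Identify balls with points of the hyperbolic upper half-space. Its volume is $\mu$, and similarities act on it by isometries. With $\theta_B=t^{-d}\theta_0((\cdot-x)/t)$, define the smooth map
\[
\Lambda_\rho(x,t)=\Big(\int\rho\,\theta_B,\ \ t\exp\Big(\frac1d\int\theta_B\log J_\rho\Big)\Big).
\]
It satisfies $\Lambda_{\id}=\id$ and $\Lambda_{a\rho g}=a\Lambda_\rho g$ for $a,g\in G$. To estimate it at $B$, we may therefore assume that $B=B_1$ and $a_B=\id$. By Lemma~\ref{lem:JN}(b) and (c), $\Lambda_\rho-\id$ and its differential are then $O(\eps)$ at that point. Thus the differential of $\Lambda_\rho$ is everywhere $(1+C\eps)$-bi-Lipschitz in the hyperbolic metric. By Hadamard's global inverse theorem, $\Lambda_\rho$ is a diffeomorphism.

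Let $a_B'$ be the similarity that has the orthogonal part $R_B$ of $a_B$ and maps $B$ onto $\Lambda_\rho(B)$. The estimate above shows that $(a_B')$ is a $C\eps$-approximation. Its lift is $(B,R)\mapsto(\Lambda_\rho(B),R_BR)$, which has the required property. This proves the upper bound.

If $\Phi$ is not a function of the histogram, Theorem~\ref{thm:dich} shows that its linear symmetries are conformal for some inner product. They include $O(d)$, so they are exactly $\CO(d)$. Now apply Theorem~\ref{thm:lower}.
\end{proof}

%==================================================================
\section{Discussion}\label{sec:disc}

\paragraph{Summary.}
In dimension at least two, and among bi-Lipschitz $C^2$ maps, the similarity group is the largest symmetry that a stable representation can have without losing all spatial information. Each of its closed subgroups containing the translations has a stable complete invariant. For these groups global invariance can be made local: the error depends only on the pointwise distance of $D\rho$ from the group. For the full similarity group, the quasiconformal dilatation is the optimal cost, and wavelet networks attain it.

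\paragraph{Limitations.}
(1) Stability is required uniformly on $L^2$, and the obstruction uses signals of arbitrarily large eccentricity. It does not exclude invariance under a bounded range of shears on a fixed pixel grid. (2) Theorem~\ref{mt:A} concerns bi-Lipschitz $C^2$ symmetries. Theorem~\ref{thm:lower} removes this restriction, within the class of warps, when the linear symmetry group is noncompact. (3) We give no quantitative bound for the inverse of the complete invariant. (4) The constant in Theorem~\ref{mt:D} depends on the receptive field. Mallat's cascade, which applies all scales again to each channel, is not local in the sense of Definition~\ref{def:net}.

\paragraph{Further directions.}
It is natural to ask for the dichotomy among all nonsingular maps, where the M\"obius group should replace the similarity group. Another question is the corresponding classification on closed manifolds, where there are no translations to start from. Finally, it would be useful to find the sharp form of Theorem~\ref{mt:B} at a fixed resolution.

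\begin{thebibliography}{ZQCSC22}\small
\bibitem[BG17]{BG17} U.~Bader, T.~Gelander, Equicontinuous actions of semisimple groups, \emph{Groups Geom.\ Dyn.} 11 (2017), 1003--1039.
\bibitem[BM19]{BM19} A.~Bietti, J.~Mairal, Group invariance, stability to deformations, and complexity of deep convolutional representations, \emph{J.\ Mach.\ Learn.\ Res.} 20 (2019); arXiv:1706.03078.
\bibitem[BrG03]{BrG03} Y.~Brenier, W.~Gangbo, $L^p$ approximation of maps by diffeomorphisms, \emph{Calc.\ Var.\ Partial Differential Equations} 16 (2003), 147--164.
\bibitem[BBCV21]{BBCV21} M.~M.~Bronstein, J.~Bruna, T.~Cohen, P.~Veli\v ckovi\'c, Geometric deep learning: grids, groups, graphs, geodesics, and gauges, arXiv:2104.13478 (2021).
\bibitem[CIMP22]{CIMP22} J.~Cahill, J.~W.~Iverson, D.~G.~Mixon, D.~Packer, Group-invariant max filtering, arXiv:2205.14039 (2022).
\bibitem[Chu26]{Chu26} D.~Chung, Random dyadic shift scattering: scale-uniform deformation stability and phase-aligned Hilbert multipliers, arXiv:2611.33907 (2026).
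\bibitem[CRW76]{CRW76} R.~R.~Coifman, R.~Rochberg, G.~Weiss, Factorization theorems for Hardy spaces in several variables, \emph{Ann.\ of Math.} 103 (1976), 611--635.
\bibitem[Cor09]{Cor09} Y.~de Cornulier, On lengths on semisimple groups, \emph{J.\ Topol.\ Anal.} 1 (2009), 113--121.
\bibitem[GLZ21]{GLZ21} L.~Gao, G.~Lin, W.~Zhu, Deformation robust roto-scale-translation equivariant CNNs, arXiv:2111.10978 (2021).
\bibitem[GT26]{GT26} M.~Getter, S.~I.~Trapasso, The stability landscape in wave-packet scattering: geometric rigidity and sharp Sobolev thresholds, arXiv:2607.21578 (2026).
\bibitem[HK14]{HK14} S.~Hencl, P.~Koskela, \emph{Lectures on Mappings of Finite Distortion}, Lecture Notes in Math.\ 2096, Springer, 2014.
\bibitem[JMFL20]{JMFL20} Y.~Jansson, M.~Maydanskiy, L.~Finnveden, T.~Lindeberg, Inability of spatial transformations of CNN feature maps to support invariant recognition, arXiv:2004.14716 (2020).
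\bibitem[KMPV26]{KMPV26} E.~J.~King, D.~G.~Mixon, M.~Perlmutter, L.~Ver Hoef, Transversal pooling neural networks, arXiv:2609.36237 (2026).
\bibitem[L11]{L11} A.~K.~Lerner, Sharp weighted norm inequalities for Littlewood--Paley operators and singular integrals, \emph{Adv.\ Math.} 226 (2011), 3912--3926.
\bibitem[M12]{M12} S.~Mallat, Group invariant scattering, \emph{Comm.\ Pure Appl.\ Math.} 65 (2012), 1331--1398.
\bibitem[Mau57]{Mau57} F.~I.~Mautner, Geodesic flows on symmetric Riemann spaces, \emph{Ann.\ of Math.} 65 (1957), 416--431.
\bibitem[NT23]{NT23} F.~Nicola, S.~I.~Trapasso, Stability of the scattering transform for deformations with minimal regularity, \emph{J.\ Math.\ Pures Appl.} 180 (2023), 122--150.
\bibitem[Rei74]{Rei74} H.~M.~Reimann, Functions of bounded mean oscillation and quasiconformal mappings, \emph{Comment.\ Math.\ Helv.} 49 (1974), 260--276.
\bibitem[Res94]{Res94} Yu.~G.~Reshetnyak, \emph{Stability Theorems in Geometry and Analysis}, Kluwer, 1994.
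\bibitem[Sem88]{Sem88} S.~Semmes, Quasiconformal mappings and chord-arc curves, \emph{Trans.\ Amer.\ Math.\ Soc.} 306 (1988), 233--263.
\bibitem[SMBO22]{SMBO22} G.~Sergeant-Perthuis, J.~Maier, J.~Bruna, E.~Oyallon, On non-linear operators for geometric deep learning, arXiv:2207.03485 (2022).
\bibitem[SM13]{SM13} L.~Sifre, S.~Mallat, Rotation, scaling and deformation invariant scattering for texture discrimination, \emph{Proc.\ IEEE CVPR} (2013), 1233--1240.
\bibitem[Ste93]{Ste93} E.~M.~Stein, \emph{Harmonic Analysis}, Princeton Univ.\ Press, 1993.
\bibitem[Str79]{Str79} J.-O.~Str\"omberg, Bounded mean oscillation with Orlicz norms and duality of Hardy spaces, \emph{Indiana Univ.\ Math.\ J.} 28 (1979), 511--544.
\bibitem[V71]{V71} J.~V\"ais\"al\"a, \emph{Lectures on $n$-Dimensional Quasiconformal Mappings}, Lecture Notes in Math.\ 229, Springer, 1971.
\bibitem[W07]{W07} M.~Wilson, The intrinsic square function, \emph{Rev.\ Mat.\ Iberoam.} 23 (2007), 771--791.
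\bibitem[ZQCSC22]{ZQCSC22} W.~Zhu, Q.~Qiu, R.~Calderbank, G.~Sapiro, X.~Cheng, Scaling-translation-equivariant networks with decomposed convolutional filters, \emph{J.\ Mach.\ Learn.\ Res.} 23 (2022); arXiv:1909.11193.
\end{thebibliography}
\end{document}
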